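\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Euclidean Partitions of Arbitrary Measures Optimizing Noise Stability for Small Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heilman asked which partition of Euclidean space into three sets of prescribed Gaussian measures has the largest noise stability. When the measures are unequal, Heilman, Mossel and Neeman showed that no standard simplex partition is optimal. We treat all measures and all dimensions $n\geq2$, for correlation $\rho$ sufficiently close to $1$. The optimal partition is unique up to orthogonal transformations. It is bounded by three analytic curves that meet at a single point, multiplied by $\R^{n-2}$. Away from that point the curves are asymptotically straight, and their angles differ from $120$ degrees by an explicit multiple of $\sqrt{1-\rho^{2}}$.
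\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

Let $X,Y$ be standard Gaussian vectors in $\R^{n}$ with $\E X_{i}Y_{j}=\rho\cdot1_{(i=j)}$, where $0<\rho<1$. The noise stability of a partition $\{A_{i}\}_{i=1}^{k}$ of $\R^{n}$ is
\begin{equation}\label{J}
J:=\sum_{i=1}^{k}\mathbb{P}((X,Y)\in A_{i}\times A_{i}).
\end{equation}
We wish to maximize $J$ when the Gaussian measures $\gamma_{n}(A_{i})=a_{i}$ are prescribed. For $k=2$, Borell \cite{borell} proved that a hyperplane gives the best partition, whatever the measures. Through the invariance principle, the problem for general $k$ asks for the most stable low-influence voting rule under which candidate $i$ wins with probability $a_{i}$ \cite{kkmo,im,hmn}. For $k=3$, the following results are available.
\begin{itemize}
\item For equal measures, the Standard Simplex Conjecture \cite{im} predicts three $120$ degree sectors. Heilman \cite{h14} proved this for $0<\rho<\rho_{0}(n)$. Heilman and Tarter \cite{ht} removed the dependence on $n$, and Heilman \cite{h26} reached $\rho\leq2/5$.
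\item For all measures, translates of these sectors minimize Gaussian perimeter, by a theorem of Milman and Neeman \cite{mn}. This is the limiting problem as $\rho\to1^{-}$.
\item For unequal measures, no translate of these sectors maximizes $J$, for any $\rho$. This is due to Heilman, Mossel and Neeman \cite{hmn}.
\end{itemize}
The last result leaves no candidate for the optimizer. The paper \cite{h14} therefore ends with the following question, posed there for $n=2$.

\begin{question}\label{q1}
Given positive $a_{1},a_{2},a_{3}$ with sum $1$, which partition with these Gaussian measures maximizes \eqref{J}?
\end{question}

The optimal value can be approximated algorithmically \cite{dmn}, and optimizers depend on only two coordinates \cite{ht}. To our knowledge, nothing was known for unequal measures about their uniqueness, their connectedness, or their number of triple points.

We identify $\R^{2}$ with $\mathbb{C}$ and read indices modulo $3$. Put $\tau_{j}:=e^{2\pi\ii j/3}$, $\nu_{j}:=\ii\tau_{j}$ and $u_{j}:=e^{\pi\ii/3}\tau_{j}$. Let $S_{j}$ be the closed sector between the rays through $\tau_{j}$ and $\tau_{j+1}$. Thus $u_{j}$ bisects $S_{j}$, and $\nu_{j}$ is the normal pointing from $S_{j-1}$ into $S_{j}$. We call $\{v+S_{j}\}_{j=1}^{3}$ the \textbf{tripod} with vertex $v$. Fix $a=(a_{1},a_{2},a_{3})$ as in Question \ref{q1}, and let $v_{0}$ be the vertex of the unique tripod with measures $a$.

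\begin{theorem}[\textbf{Main Theorem}]\label{main}
There exists $\rho_{1}=\rho_{1}(a)<1$ such that the following holds for all $\rho\in(\rho_{1},1)$ and all $n\geq2$.
\begin{itemize}
\item[(i)] Up to orthogonal transformations and null sets, exactly one partition of $\R^{n}$ with measures $a$ maximizes $J$. It has the form $\{A_{j}\times\R^{n-2}\}_{j=1}^{3}$, where the closed sets $A_{j}\subseteq\R^{2}$ do not depend on $n$.
\item[(ii)] The sets $A_{j}$ are connected. The interfaces $\Gamma_{j}:=A_{j-1}\cap A_{j}$ are real analytic curves running from a common point $v$ to infinity. After a suitable orthogonal transformation, as $\rho\to1^{-}$ we have $v\to v_{0}$, and the unit tangent of $\Gamma_{j}$ tends to $\tau_{j}$ uniformly along the whole curve.
\item[(iii)] Fix $0<r<R$. For points $x_{j}\in\Gamma_{j}$ with $r\leq|x_{j}-v|\leq R$, the angle from the tangent at $x_{j}$ to the tangent at $x_{j+1}$ is
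\begin{equation}\label{angle}
\frac{2\pi}{3}-\frac{\sqrt{3}-\pi/3}{\sqrt{2\pi}}\,\langle v_{0},u_{j}\rangle\sqrt{1-\rho^{2}}+o\big(\sqrt{1-\rho^{2}}\,\big).
\end{equation}
\end{itemize}
\end{theorem}

Formula \eqref{angle} measures the failure of the simplex found in \cite{hmn}. The triple point is attracted toward the origin, and the curves tilt so as to balance that attraction. Uniqueness also forces the optimizer to inherit every symmetry of the measures.

\begin{cor}\label{cor}
Let $\rho\in(\rho_{1},1)$. If $a_{j-1}=a_{j}$, then $\Gamma_{j}$ is a half-line, and reflection across it exchanges $A_{j-1}$ and $A_{j}$. In particular, for equal measures the optimizer is the tripod centered at the origin.
\end{cor}

We do not answer Question \ref{q1} for every $\rho$. Moreover, $\rho_{1}$ is obtained by compactness and is not explicit.

\subsection{A Synopsis of the Main Theorem}

Put $\epsilon:=\sqrt{1-\rho^{2}}$. By \cite{mn}, optimizers approach a tripod as $\epsilon\to0$. This says nothing about what happens within distance $\epsilon$ of the vertex, where the problem remains nonlocal. It also says nothing about regions of tiny Gaussian measure.

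Section \ref{seclimit} solves the problem seen at scale $\epsilon$. It shows that the tripod is the only minimizer of Euclidean heat content with its asymptotics. The proof symmetrizes three sets at once. On lines perpendicular to one interface, we rearrange $1_{A_{2}}-1_{A_{1}}$ monotonically and $1_{A_{3}}$ symmetrically, and the two results still form a partition. Sections \ref{secvar}--\ref{seccurves} deduce that an optimizer is bounded by three curves of small slope, in the whole plane. Section \ref{secmainlemma} linearizes an integral equation for the tangent directions. Comparing an optimizer with a tripod gives \eqref{angle}, and comparing two optimizers gives uniqueness.

Several of the tools are classical. We use the heat content approximation of perimeter as in \cite{eo}, paired calibrations \cite{lm}, the sliding method \cite{bhm}, and monotone rearrangement \cite{ab,ehrhard}. The density and blow-up arguments follow the pattern of De Giorgi's regularity theory. Minimizing triple junctions have been studied for the fractional perimeter \cite{cn} and for Allen--Cahn systems \cite{ag,ss,geng}.

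\subsection{Preliminaries}

We identify a partition with $f=(1_{A_{1}},1_{A_{2}},1_{A_{3}})$, and we call the indices colors. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function on $\R$. Let $\gamma$ denote the standard Gaussian measure on $\R^{2}$, or its density. Let $Z$ be a standard Gaussian, let $p_{\delta}$ be the density of $\delta Z$, and put
$$P_{\delta}f(x):=\E f(x+\delta Z),\qquad Tf(x):=P_{\epsilon}f(\rho x).$$
Then $J(f)=\int f\cdot Tf\,d\gamma_{n}$, and $\epsilon^{2}/2\leq1-\rho\leq\epsilon^{2}$. In the plane, the density of $(X,Y)$ is
\begin{equation}\label{G}
G(x,y)=\gamma(x)p_{\epsilon}(y-\rho x)=c_{\rho}\,\mu(x)\mu(y)e^{-\rho|x-y|^{2}/(2\epsilon^{2})},\qquad\mu(x):=e^{-|x|^{2}/(2+2\rho)}.
\end{equation}
Write $K(A,B):=\mathbb{P}(X\in A,Y\in B)$ and $c_{0}:=\sqrt{2/\pi}$. We write $B(x,r)$ for an open disk, $B_{r}:=B(0,r)$, and $|A|$ for Lebesgue measure. Let $\Sigma(f)$ be the union of the reduced boundaries of the cells. Let $\Per$ and $\Per_{\gamma}$ be its length and its Gaussian length. We use four published results.
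\begin{itemize}
\item (Borell \cite{borell}.) Given the Gaussian measures of $A$ and $B$, nested half-spaces maximize $K(A,B)$.
\item (Ledoux \cite{ledoux}.) Every planar partition satisfies $1-J(f)\leq c_{0}\arccos(\rho)\Per_{\gamma}(f)$.
\item (Heilman--Tarter \cite{ht}.) A maximizer of $J$ among partitions of $\R^{n}$ into three sets of given positive measures is, after a rotation, a planar partition times $\R^{n-2}$.
\item (Milman--Neeman \cite{mn}.) Among planar partitions with given positive measures, the only minimizers of $\Per_{\gamma}$ are the orthogonal images of the tripod with those measures. The minimum is a smooth function of the measures.
\end{itemize}

\section{The Limiting Problems}\label{seclimit}

For a partition $F$ of $\R^{2}$, define the heat content
$$\mathcal{E}_{\delta}(F;\Omega):=\iint_{\{x\in\Omega\ \mathrm{or}\ y\in\Omega\}}p_{\delta}(x-y)1_{F(x)\neq F(y)}\,dx\,dy.$$
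The next lemma collects standard facts; compare \cite{eo}.

\begin{lemma}\label{gamma}
Let $\delta\to0$, let $F^{\delta}$ be partitions, and let $D^{\delta}(x,z):=\delta^{-1}1_{F^{\delta}(x+\delta z)\neq F^{\delta}(x)}$.
\begin{itemize}
\item[(a)] If $\int_{B_{1}}\int_{B_{R}}D^{\delta}\,dx\,dz$ is bounded for each $R$, then a subsequence of $F^{\delta}$ converges in $L^{1}_{\mathrm{loc}}$ to a partition.
\item[(b)] Let $F^{\delta}\to F$ in $L^{1}_{\mathrm{loc}}$. Suppose $0\leq w^{\delta}(x,z)\to w(x)\gamma(z)$ locally uniformly, with $w$ continuous and positive. Then $\liminf\int_{\R^{2}}\int_{\Omega}w^{\delta}D^{\delta}\,dx\,dz\geq c_{0}\int_{\Omega\cap\Sigma(F)}w$ for open $\Omega$.
\item[(c)] If $F$ has locally finite perimeter and $\Omega$ is a disk, then $\limsup\delta^{-1}\mathcal{E}_{\delta}(F;\Omega)\leq c_{0}\Per(F;\overline{\Omega})$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), the mollification of $F^{\delta}$ at scale $\delta$ is locally bounded in $BV$, and it is within $O(\delta)$ of $F^{\delta}$ in $L^{1}_{\mathrm{loc}}$. For (b), fix $z$, note that the difference quotients converge to $\partial_{z}F$ as distributions, and apply Fatou's lemma in $z$. For (c), bound each difference quotient by the variation of $\partial_{z}F$.
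\end{proof}

A \textbf{model} $\mathcal{S}=\{S_{i}\}$ is either the centered tripod, or a pair of half-planes through $0$ together with an empty third cell. We say that $F$ is \textbf{trapped} by $\mathcal{S}$ if $\dist(x,S_{i})\leq C$ for some $C$, all $i$, and almost all $x\in F_{i}$. In particular $F_{i}$ is null when $S_{i}$ is empty. A \textbf{minimizer} is a partition whose energy cannot be lowered by a change on a bounded set.

\begin{lemma}\label{localrigid}
A minimizer of $\Per$ that is trapped by a model is a translate of that model.
\end{lemma}
\begin{proof}
Choose vectors $q_{i}$ so that $q_{i}-q_{j}$ is the unit normal pointing from $S_{j}$ into $S_{i}$. For the tripod, take $q_{i}=u_{i}/\sqrt{3}$. For half-planes, take $q_{i}$ to be half of the inner normal. Let $\Omega_{L}$ be the equilateral triangle, or the square, of inradius $L$ whose sides meet the rays of $\mathcal{S}$ perpendicularly. Put $V:=\sum q_{i}1_{F_{i}}$. For large $L$, the normal component of $V$ on $\partial\Omega_{L}$ is the same as for $\mathcal{S}$. The divergence theorem gives
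$$\Per(F;\Omega_{L})=\Per(\mathcal{S};\Omega_{L})+\sum_{i<j}\int_{\Sigma_{ij}\cap\Omega_{L}}\big(1-\langle q_{i}-q_{j},\nu_{ij}\rangle\big),$$
where $\nu_{ij}$ is the normal of the interface $\Sigma_{ij}$ of $F$, pointing into $F_{i}$.

Comparison with $\mathcal{S}$ shows that the last sum is bounded. By the coarea formula, there are arbitrarily large $L$ for which the trace of $F$ on $\partial\Omega_{L}$ has just one jump near each ray. Joining these points to $0$ bounds the sum by $O(1/L)$. So $\nu_{ij}=q_{i}-q_{j}$ almost everywhere, and $DV$ is a symmetric positive semidefinite measure. Thus $V$ is the gradient of a convex function, which must have the form $\max_{i}(\langle x,q_{i}\rangle+c_{i})$.
\end{proof}

Consider now colorings $c\colon\R\to\{1,2,3\}$ that equal $1$ near $-\infty$ and $2$ near $+\infty$. Put
$$\mathcal{C}(c,c'):=\iint\varphi(x-x')1_{c(x)\neq c'(x')}\,dx\,dx'.$$
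Let $c_{h,s}$ equal $1$, $3$, $2$ to the left of, inside, and to the right of $[s-h,s+h]$. If a set $A$ agrees with a half-line outside a bounded set, let $e(A)$ be the endpoint of the half-line $H$ with $|A\setminus H|=|H\setminus A|$. The \textbf{parameters} $(h,s)$ of $c$ are defined by $e(\{c=1\})=s-h$ and $e(\{c=2\})=s+h$.

\begin{lemma}\label{lines}
If $c,c'$ have parameters $(h,s)$ and $(h',s')$, then $\mathcal{C}(c,c')\geq\mathcal{C}(c_{h,0},c_{h',0})$. Equality forces $c=c_{h,s}$, $c'=c_{h',s'}$ and $s=s'$. Moreover,
$$\mathcal{C}(c_{h,s},c_{h',s'})\leq\mathcal{C}(c_{h,0},c_{h',0})+C(s-s')^{2}.$$
\end{lemma}
\begin{proof}
With $p:=1_{c=2}-1_{c=1}$ and $q:=1_{c=3}$, we have
$$1_{c\neq c'}=\tfrac14(p-p')^{2}+\tfrac34(q-q')^{2}.$$
By the Riesz rearrangement inequality, concentric intervals minimize the contribution of $q$.

For $p$, let $A$ agree with a left half-line and $B$ with a right half-line outside a bounded set. Counting measure gives $|A\cap(B-z)|\geq(e(A)-e(B)+z)_{+}$. Therefore
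$$\int_{A}\int_{B}\varphi(x-x')\,dx'dx\geq g(e(A)-e(B)),\qquad g(t):=\E(t+Z)_{+}.$$
In the case of equality, $A^{c}$ is a translate of $B$, and $A$ is disjoint from every right translate of $A^{c}$. So $A$ and $B$ are half-lines. Next,
$$(p'-p)_{+}^{2}=1_{c=1}1_{c'\neq1}+1_{c\neq2}1_{c'=2}+2\cdot1_{c=1}1_{c'=2}.$$
Hence, with $D:=s-s'$,
$$\iint\varphi(x-x')(p-p')^{2}\geq\sum_{\pm}\big[g(\pm D+h-h')+g(\pm D-h+h')+2g(\pm D-h-h')\big],$$
with equality for $c_{h,s},c_{h',s'}$. Since $g''=\varphi>0$, the right side is uniquely minimized at $D=0$. Finally, $\mathcal{C}(c_{h,s},c_{h',s'})$ is an even function of $D$ whose second derivative is bounded by an absolute constant.
\end{proof}

Call $F$ \textbf{stationary} if $F_{i}=\{P_{1}F_{i}=\max_{j}P_{1}F_{j}\}$ for each $i$. We will use the following compactness principle. Let $F^{k}$ be trapped by $\mathcal{S}$, with a fixed constant, on disks exhausting the plane. Suppose $F^{k}_{i}=\{V^{k}_{i}=\max_{j}V^{k}_{j}\}$, where $V^{k}-P_{1}F^{k}\to0$ locally uniformly. Pass to a weak$^{*}$ limit $F$. The analytic functions $P_{1}F_{i}-P_{1}F_{j}$ are not identically zero, so their zero sets are null. It follows that $F$ is a stationary partition and that $F^{k}\to F$ in $L^{1}_{\mathrm{loc}}$. Also, every limit of points of $F^{k}_{i}$ lies in $F_{i}$.

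\begin{theorem}\label{rigid}
A stationary minimizer of $\mathcal{E}_{1}$ that is trapped by a model is a translate of that model. For half-planes, stationarity alone suffices.
\end{theorem}
\begin{proof}
\step{Step 1. Half-planes.}
Let $A$ be the lower cell and $u:=P_{1}1_{A}-1/2$, so that $A=\{u\geq0\}$. Fix a unit vector $e$ pointing into the upper half-plane. Let $h_{*}$ be the least number such that $A-he\subseteq A$ almost everywhere for all $h\geq h_{*}$.

Suppose $h_{*}>0$. Then there are $h_{k}\to h_{*}$ and $x_{k}\in A$ with $x_{k}-h_{k}e\notin A$. These points lie in a horizontal slab. Translating horizontally and passing to a limit, we obtain a trapped stationary set $A'$ with $A'\subseteq A'+h_{*}e$, and a point $x$ with $u'(x)\geq0\geq u'(x-h_{*}e)$. Since the Gaussian kernel is positive, $A'=A'+h_{*}e$. This contradicts trapping. So $h_{*}=0$ for every $e$, and $A$ is a half-plane.

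\step{Step 2. The tripod.}
Rotate so that the ray between $S_{1}$ and $S_{2}$ points down. Let $F_{y}$ be the coloring of the horizontal line at height $y$, with parameters $(h(y),s(y))$. By trapping, $s$ is bounded.

By Step 1, translates of $F$ going to infinity along a ray subconverge to half-plane partitions parallel to that ray. Consequently,
\begin{equation}\label{ends}
|\{F_{y}\neq c_{h(y),s(\pm L)}\}|\to0\qquad\text{as }L\to\infty,\text{ when }y\mp L\text{ stays bounded.}
\end{equation}
Let $s_{L}$ be the affine function that agrees with $s$ at $\pm L$. Put $F'_{y}:=c_{h(y),s_{L}(y)}$ for $|y|\leq L$, and $F'_{y}:=F_{y}$ otherwise. Then $F'=F$ off a bounded set, so
$$\iint\varphi(y-y')\big[\mathcal{C}(F_{y},F_{y'})-\mathcal{C}(F'_{y},F'_{y'})\big]\,dy\,dy'\leq0.$$
If $|y|\leq L<|y'|$, the bracket is at most $|\{F_{y}\neq F'_{y}\}|$ in absolute value, and this quantity is uniformly bounded. By \eqref{ends}, such pairs contribute $o(1)$. Since $s_{L}'=O(1/L)$, Lemma \ref{lines} gives
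$$\iint_{[-L,L]^{2}}\varphi(y-y')\big[\mathcal{C}(F_{y},F_{y'})-\mathcal{C}(c_{h(y),0},c_{h(y'),0})\big]\,dy\,dy'\leq O(1/L)+o(1).$$
The integrand is nonnegative, so it vanishes almost everywhere. Hence $F_{y}=c_{h(y),s_{0}}$ for a constant $s_{0}$, and the line $x=s_{0}$ separates $F_{1}$ from $F_{2}$.

The same argument gives a separating line parallel to each of the other two rays. These three lines are concurrent, since otherwise the triangle between them would have no color.
\end{proof}

\section{The First Variation}\label{secvar}

Let $\Delta$ be the set of measurable maps from $\R^{n}$ to the probability simplex in $\R^{3}$, and put $m(f):=\int f\,d\gamma_{n}$. We replace the constraint by a penalty, and maximize
\begin{equation}\label{pen}
J(f)-\Lambda\epsilon|m(f)-a|\qquad\text{over }f\in\Delta.
\end{equation}
Here $\Lambda\geq4(|v_{0}|+2)$ is a large constant depending only on $a$. In Section \ref{secmain} we will see that maximizers have $m(f)=a$.

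\begin{lemma}[\textbf{First Variation}]\label{first}
For small $\epsilon$, independently of $n$, maximizers of \eqref{pen} exist. After a rotation, each one is a planar partition times $\R^{n-2}$. There is $\lambda\in\R^{3}$ with $\sum\lambda_{i}=0$ and $|\lambda|\leq\Lambda\epsilon/2$ such that, up to null sets,
\begin{equation}\label{EL}
A_{i}=\{U_{i}=\max_{j}U_{j}\},\qquad U:=Tf+\lambda.
\end{equation}
If $m(f)\neq a$, then $|\lambda|=\Lambda\epsilon/2$.
\end{lemma}
\begin{proof}
The operator $T$ is compact and positive. So $J$ is weakly continuous and convex, and a maximizer $f$ exists. Comparison with the tripod, using Ledoux's inequality, gives $1-J(f)+\Lambda\epsilon|m(f)-a|\leq C\epsilon$ with $C$ independent of $\Lambda$. Thus $m_{i}(f)\geq a_{i}/2$ if $\Lambda$ is large.

By convexity, $f$ also maximizes $\int f'\cdot Tf\,d\gamma_{n}-(\Lambda\epsilon/2)|m(f')-a|$ over $f'\in\Delta$. The minimax theorem gives $\lambda$ with the stated properties and with $f\cdot U=\max_{j}U_{j}$ almost everywhere.

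Suppose $U_{i}-U_{j}$ vanished identically. Then $f_{i}-f_{j}$ would be constant, say nonnegative, and $J(f)\leq1-2\int f_{i}f_{j}\,d\gamma_{n}\leq1-2m_{j}(f)^{2}$. This is false for small $\epsilon$. By analyticity, ties therefore occur on a null set, and $f$ is a partition. It maximizes $J$ for its own measures, so \cite{ht} applies.
\end{proof}

From now on $n=2$, and $A_{i}$ denotes the closed set \eqref{EL}. We consider an arbitrary sequence $\rho\to1$ with maximizers $f$, and we pass to subsequences freely. The symbol $o(1)$ refers to this sequence. Constants may depend on $a$, on $\Lambda$, and on the bounded region under discussion.

\begin{lemma}\label{conv}
After orthogonal transformations, $f$ converges in $L^{1}(\gamma)$ to the tripod with vertex $v_{0}$.
\end{lemma}
\begin{proof}
Let $I(a)$ be the Gaussian perimeter of that tripod. Lemma \ref{gamma}(a),(b) and Ledoux's inequality give a limit $F$ with $c_{0}\Per_{\gamma}(F)+\Lambda|m(F)-a|\leq c_{0}I(a)$. By \cite{mn}, $\Per_{\gamma}(F)\geq I(a)-C|m(F)-a|$ when $m(F)$ is near $a$. For a larger $C$, this holds trivially in the remaining cases. If $\Lambda>c_{0}C$, we get $m(F)=a$, and the uniqueness statement of \cite{mn} applies.
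\end{proof}

We always normalize $f$ in this way. Since $|\nabla P_{\epsilon}f|\leq C/\epsilon$, condition \eqref{EL} implies
\begin{equation}\label{ELeuc}
P_{\epsilon}f_{i}(x)\geq P_{\epsilon}f_{j}(x)-C\epsilon\qquad\text{for }x\in A_{i}\text{ in a bounded set}.
\end{equation}
It also implies $Tf_{i}\geq1/4$ on all of $A_{i}$.

\begin{lemma}\label{compare}
For every measurable $E\subseteq A_{i}$,
\begin{equation}\label{star}
K(E,E^{c})\leq3K(E,A_{i}\setminus E)+C\epsilon\gamma(E).
\end{equation}
If $B$ is a disk of radius $r\leq1$ in a bounded region and $f'=f$ outside $B$, then
\begin{equation}\label{almost}
\mathcal{E}_{\epsilon}(f;B)\leq C\epsilon r,\qquad\mathcal{E}_{\epsilon}(f;B)\leq\mathcal{E}_{\epsilon}(f';B)+C\epsilon r^{2}.
\end{equation}
\end{lemma}
\begin{proof}
Giving $E$ the color $j\neq i$ increases $J$ by $2K(E,A_{j})-2K(E,A_{i}\setminus E)$. By maximality this is at most $2\Lambda\epsilon\gamma(E)$. Summing over both $j$ gives \eqref{star}.

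For $x\in B$, we have $\int|p_{\epsilon}(y-\rho x)-p_{\epsilon}(y-x)|\,dy\leq C\epsilon$. Also $\gamma$ varies on $B$ by a factor of at most $e^{Cr}$. Since both kernels $G(x,y)$ and $p_{\epsilon}(x-y)$ are symmetric, maximality gives $\mathcal{E}_{\epsilon}(f;B)\leq e^{Cr}\mathcal{E}_{\epsilon}(f';B)+C\epsilon r^{2}$. Taking $f'$ constant on $B$ proves the first bound in \eqref{almost}, and the second follows.
\end{proof}

\section{Iterative Estimates}\label{seciter}

\begin{lemma}\label{density}
For $x\in A_{i}$ in a bounded set and $L\epsilon\leq r\leq1$, we have $|A_{i}\cap B(x,r)|\geq cr^{2}$. Here $L$ is a large constant.
\end{lemma}
\begin{proof}
Let $E$ be a subset of a fixed bounded region, and let $N:=\lceil|E|^{1/2}/\epsilon\rceil$. Then $\int_{B_{1}}|E\cap(E-N\epsilon z)|\,dz\leq|E|$ and $|E\setminus(E-N\epsilon z)|\leq N|E\setminus(E-\epsilon z)|$. Hence
$$K(E,E^{c})\geq c\min(\epsilon|E|^{1/2},|E|).$$
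Put $E_{t}:=A_{i}\cap B(x,t)$ and $V(t):=|E_{t}|$. Suppose $V(r)\leq c_{1}r^{2}$ with $c_{1}$ small. For $E=E_{t}$, the last term of \eqref{star} can then be absorbed into the left side. Also,
$$\int_{s}^{t}K(E_{u},A_{i}\setminus E_{u})\,du\leq\E\big[1_{E_{t}}(X)|X-Y|\big]\leq C\epsilon V(t).$$
So $(t-s)\min(\epsilon V(s)^{1/2},V(s))\leq C\epsilon V(t)$ for $s<t\leq r$. It follows that $V(t)\leq b$ implies $V(t-4C(\sqrt{b}+\epsilon))\leq b/4$.

Iterate this, starting from $b=c_{1}r^{2}$, until $b\leq\epsilon^{2}$. The radius decreases by at most $8C\sqrt{c_{1}}\,r+4C\epsilon(1+\log_{2}(r/\epsilon))\leq r/2$. So $V(r/2)\leq\epsilon^{2}$, and $Tf_{i}(x)\leq1/(2\pi)+\mathbb{P}(|Z|>L/4)<1/4$. This is a contradiction.
\end{proof}

Lemma \ref{density} upgrades convergence in measure, at any scale much larger than $\epsilon$, to locally uniform convergence. The next lemma extends this to the whole plane.

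\begin{lemma}\label{cone}
Uniformly over $i$ and $x\in A_{i}$, we have $\dist(x-v_{0},S_{i})\leq o(1)(1+|x|)$. There is a point $v\in A_{1}\cap A_{2}\cap A_{3}$, and $v\to v_{0}$.
\end{lemma}
\begin{proof}
On bounded sets, the estimate follows from Lemmas \ref{conv} and \ref{density}. Fix a small $\delta>0$.

\step{Step 1. The interiors of the sectors.}
Let $y$ lie at depth at least $C_{1}\epsilon^{2}$ in a unit disk. The probability that $y+\epsilon Z$ lies in the disk is at least
$$\mathbb{P}(Z_{1}<C_{1}\epsilon-\epsilon|Z|^{2})\geq\Phi(C_{1}\epsilon)-C\epsilon.$$
This exceeds $1/2+\Lambda\epsilon$ if $C_{1}$ is large. So if $B(x,r)\subseteq A_{i}$ with $r\geq1$, then \eqref{EL} shows that $B(x/\rho,(r-C_{1}\epsilon^{2})/\rho)$ misses the other cells. Since $C_{1}\epsilon^{2}/(1-\rho)\leq2C_{1}$, this step can be repeated forever when the initial radius is $2C_{1}+1$. Hence all the points $\rho^{-k}x$ have only the color $i$.

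Apply this for $R\leq|x|\leq2R$, with $R=R(\delta)$ large. We find that outside $B_{R}$, a point of $A_{i}\setminus S_{i}$ lies within $\delta|x|$ of one of the three rays.

\step{Step 2. The opposite ray.}
Let $E$ be the set of $x\in A_{i}\setminus B_{R}$ within $\delta|x|$ of the ray that does not bound $S_{i}$. Each $x\in E$ is at distance at least $|x|/4$ from $A_{i}\setminus E$. So \eqref{star} gives $K(E,E^{c})\leq C\epsilon\gamma(E)$.

Write $\gamma(E)=\Phi(-t)$; then $t\to\infty$. Borell's inequality gives
$$K(E,E^{c})\geq\mathbb{P}(t<X_{1}<t+\epsilon)\Phi(-1)\geq\Phi(-1)(1-e^{-t\epsilon})\gamma(E).$$
So $E$ is null. Since $Tf_{i}\geq1/4$ on $E$, it is empty. This proves the estimate.

Finally, apply the Knaster--Kuratowski--Mazurkiewicz lemma to the triangle with vertices $v_{0}+u_{j}$. It gives a point $v$ in all three cells, and $v\to v_{0}$ by the estimate.
\end{proof}

\begin{lemma}\label{trap}
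Let $\mathcal{S}$ be a model. Let $x_{0}$ be a bounded sequence with $x_{0}\in A_{i}$ whenever $S_{i}\neq\emptyset$. Let $R\to0$ and $R/\epsilon\to\infty$. Suppose that $\dist(x-x_{0},S_{i})\leq o(R)$ for $x\in A_{i}\cap B(x_{0},2R)$. Then
$$\dist(x-x_{0},S_{i})\leq C\epsilon+o(1)|x-x_{0}|\qquad\text{for }x\in A_{i}\cap B(x_{0},R).$$
\end{lemma}
\begin{proof}
We use only \eqref{ELeuc}, \eqref{almost} and Lemma \ref{density}, so we may translate $x_{0}$ to $0$. Fix a large $L$. Let $r\geq L\epsilon$ be minimal such that $\dist(x,S_{i})\leq|x|/100$ whenever $x\in A_{i}$ and $r<|x|<2R$. Then $r=o(R)$.

\step{Step 1. A barrier.}
Choose coordinates $(t,z)$ in which a given ray of $\mathcal{S}$ is the positive $t$-axis, with $S_{1}$ below it and $S_{2}$ above it. The set $W:=\{2r\leq t\leq R,\ |z|\leq t\}$ misses $A_{3}$. On $A_{1}\cap W$ we have $z\leq t/50$ and $z\leq o(R)$. Let $\kappa\to0$ so slowly that $\kappa/R\to\infty$ and $\kappa R$ dominates the last $o(R)$. Put
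$$\psi(t):=\kappa t(2-t/R)-r^{2}/t.$$
We claim that $z-\psi(t)\leq r$ on $A_{1}\cap W$. This is clear for $t\leq4r$ and for $t\geq R/2$. If the claim fails, the maximum is attained at a point $x=(t,z)$ with $B(x,t/4)\subseteq W$. On that disk, $|\psi'|\leq1$ and $\psi''\leq-\beta/\epsilon$, where $\beta:=\epsilon(\kappa/R+r^{2}/t^{3})\leq1$. So
$$P_{\epsilon}f_{1}(x)\leq\E\,\Phi\big(\psi'(t)Z_{1}-\beta Z_{1}^{2}/2\big)+e^{-t^{2}/(32\epsilon^{2})}\leq\tfrac12-c\beta+e^{-t^{2}/(32\epsilon^{2})}.$$
Also $P_{\epsilon}f_{3}(x)\leq e^{-t^{2}/(32\epsilon^{2})}$, and $\beta\geq\epsilon\kappa/R+(\epsilon/t)^{3}$. For large $L$, we get $P_{\epsilon}f_{1}(x)-P_{\epsilon}f_{2}(x)\leq-c\epsilon\kappa/R$. This contradicts \eqref{ELeuc}.

Applying the claim on both sides of each ray gives
\begin{equation}\label{barrier}
\dist(x,S_{i})\leq3r+2\kappa|x|\qquad\text{for }x\in A_{i}\cap B_{R}.
\end{equation}

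\step{Step 2. Proof that $r=O(\epsilon)$.}
Suppose $\delta:=\epsilon/r\to0$, and put $F^{\delta}(x):=f(rx)$. By \eqref{almost} and Lemma \ref{gamma}(a), $F^{\delta}\to F$. By \eqref{barrier}, $F$ is trapped by $\mathcal{S}$.

Let $F'$ have locally finite perimeter and agree with $F$ off a compact subset of $B_{\ell}$. In \eqref{almost}, use the competitor that equals $F'$ in $B_{t}$ and $F^{\delta}$ outside, where $\ell<t<\ell+h$. This gives
$$\mathcal{E}_{\delta}(F^{\delta};B_{t})\leq\mathcal{E}_{\delta}(F';B_{t})+2\int_{B_{t}}\int_{B_{t}^{c}}p_{\delta}(x-y)1_{F^{\delta}(y)\neq F(y)}\,dy\,dx+o(\delta).$$
The average over $t$ of the double integral is $o(\delta)$. Applying Lemma \ref{gamma}(b),(c) and letting $h\to0$, we see that $F$ minimizes $\Per$.

By Lemma \ref{localrigid}, $F$ is a translate of $\mathcal{S}$. By Lemma \ref{density}, $0$ lies in the closure of each nonempty cell, so $F=\mathcal{S}$, and the convergence is locally uniform. Then $r/2$ has the defining property of $r$, a contradiction.
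\end{proof}

\section{The Three Interfaces}\label{seccurves}

\begin{lemma}\label{curves}
For small $\epsilon$, each $\Gamma_{j}=A_{j-1}\cap A_{j}$ is an analytic curve starting at $v$. It is a graph over the ray $v+[0,\infty)\tau_{j}$, with slope $o(1)$ uniformly. Moreover,
\begin{equation}\label{grad}
\partial_{\nu_{j}}(U_{j}-U_{j-1})\geq c/\epsilon\qquad\text{within distance }\epsilon\text{ of }\Gamma_{j}.
\end{equation}
\end{lemma}
\begin{proof}
\step{Step 1. Bounded sets.}
Apply Lemma \ref{trap} at $v$, with $R\to0$ slowly. Together with Lemma \ref{cone}, it gives
\begin{equation}\label{trapv}
\dist(x-v,S_{i})\leq C\epsilon+o(1)|x-v|\qquad\text{for all }x\in A_{i}.
\end{equation}
Let $x_{0}\in\Gamma_{j}$ be a bounded sequence. If $|x_{0}-v|=O(\epsilon)$, then $f(x_{0}+\epsilon\,\cdot)$ is trapped by the tripod on disks exhausting the plane. If $|x_{0}-v|/\epsilon\to\infty$, then by \eqref{trapv} we can apply Lemma \ref{trap} at $x_{0}$, with the half-plane model parallel to $\tau_{j}$ and a suitable $R=o(|x_{0}-v|)$.

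In both cases $f(x_{0}+\epsilon\,\cdot)$ subconverges to a trapped stationary partition $F$. It minimizes $\mathcal{E}_{1}$ by \eqref{almost}. By Theorem \ref{rigid}, $F$ is a translate of the model. Also $U(x_{0}+\epsilon\,\cdot)\to P_{1}F$ in $C^{1}_{\mathrm{loc}}$.

For either model, $P_{1}(F_{j}-F_{j-1})$ is odd across the line containing the interface, and it has positive normal derivative on that line. So at bounded points of $\Gamma_{j}$, the gradient of $U_{j}-U_{j-1}$ has direction $\nu_{j}+o(1)$ and length at least $c/\epsilon$. For the tripod, $P_{1}F$ has a derivative of rank two at the vertex. Hence in each disk $B(v,L\epsilon)$, the set $\Gamma_{j}$ is one curve starting at $v$.

Farther out, the third color is absent near the ray, by \eqref{trapv}. On each segment crossing the ray, $U_{j}-U_{j-1}$ changes sign and has positive derivative at every zero. So it has exactly one zero. This proves the lemma on bounded sets.

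\step{Step 2. The unbounded part.}
Use coordinates $x=v+t\tau_{j}+z\nu_{j}$, and let $z=\xi(t)$, $0\leq t\leq100$, be the graph from Step 1. Put $p:=f_{j}-f_{j-1}$. Let $\hat{p}:=p$ on $\{t\geq1,\ |z|\leq t\}$, and $\hat{p}:=\operatorname{sign}(z-\xi(1))$ elsewhere. By \eqref{trapv}, $p-\hat{p}$ is supported in the union of $B(v,2)$ and the set of points whose angle with $\tau_{j}$, seen from $v$, is at least $110$ degrees.

Fix a unit vector $e$ with $\langle e,\nu_{j}\rangle>0$. Let $H$ be the union of the lines parallel to $e$ that meet the $t$-axis at $t\geq50$. On all other lines parallel to $e$, the function $\hat{p}$ is nondecreasing. On the lines of $H$, replace $\hat{p}$ by the nondecreasing sign function $p^{*}$ with the same Gaussian mean. The change $d:=(p^{*}-\hat{p})1_{H}$ is supported in a narrow cone $N=\{t\geq40,\ |z|\leq o(1)t\}$, where $p=\hat{p}$.

So $p+d$ describes a partition with the same measures as $f$. Its noise stability exceeds $J(f)$ by
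$$\tfrac12\big[\langle p^{*}1_{H},T(p^{*}1_{H})\rangle-\langle\hat{p}1_{H},T(\hat{p}1_{H})\rangle\big]+\langle d,V\rangle,\qquad V:=T(\hat{p}1_{H^{c}})+T(p-\hat{p}).$$
Inner products are taken in $L^{2}(\gamma)$. The bracket is nonnegative, by Borell's inequality on each pair of lines.

Let $x\in N$ and $\ell:=|\rho x-v|$. The measure $\partial_{e}(\hat{p}1_{H^{c}})$ is nonnegative. It gives mass at least $c(e)>0$ to the part $10\leq t\leq11$ of $\Gamma_{j}$, which is within distance $\ell-9$ of $\rho x$. The support of $p-\hat{p}$ is at distance at least $\ell-2$ from $\rho x$. Therefore, for small $\epsilon$,
$$\epsilon^{2}\partial_{e}V(x)\geq c\,e^{-(\ell-9)^{2}/(2\epsilon^{2})}-C\ell\,e^{-(\ell-2)^{2}/(2\epsilon^{2})}>0.$$
The rearrangement moves mass in the direction $e$. So $\langle d,V\rangle>0$ unless $d=0$, and maximality forces $d=0$.

Thus $\hat{p}$ is nondecreasing along $e$, and $\partial_{e}Tp\geq\partial_{e}V>0$ on $N$. Taking $e$ arbitrarily close to $\tau_{j}$ and to $-\tau_{j}$, we conclude that $\Gamma_{j}$ is an analytic graph of slope $o(1)$. Finally, $|Tp(x)|\leq\Lambda\epsilon$ for $x\in\Gamma_{j}\cap N$. So $\rho x$ is within $o(\epsilon)$ of that graph, and \eqref{grad} follows.
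\end{proof}

Parametrize the curves by arc length in units of $\epsilon$:
$$\Gamma_{j}(s)=v+\epsilon\int_{0}^{s}e^{\ii\vartheta_{j}(t)}dt,\qquad\vartheta_{j}=2\pi j/3+b_{j},\qquad\|b_{j}\|_{\infty}=o(1).$$
Put $c_{jj}:=1$, put $c_{jl}:=-1/2$ for $l\neq j$, and let $G_{jl}(s,t):=G(\Gamma_{j}(s),\Gamma_{l}(t))/c_{\rho}$. We have $\nabla T=\rho T\nabla$, and $U_{j}-U_{j-1}$ vanishes along $\Gamma_{j}$. Taking its tangential derivative gives
\begin{equation}\label{E}
\sum_{l}c_{jl}\int_{0}^{\infty}G_{jl}(s,t)\sin(\vartheta_{l}(t)-\vartheta_{j}(s))\,dt=0.
\end{equation}
Integrate this over $s\geq\sigma$. The part with $l=j$ and $t\geq\sigma$ cancels by symmetry, leaving
\begin{equation}\label{F}
\int_{\sigma}^{\infty}\!\!\int_{0}^{\sigma}G_{jj}\sin(b_{j}(t)-b_{j}(s))\,dt\,ds=\frac12\sum_{l\neq j}\int_{\sigma}^{\infty}\!\!\int_{0}^{\infty}G_{jl}\sin(\vartheta_{l}(t)-\vartheta_{j}(s))\,dt\,ds.
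\end{equation}

\section{The Main Lemma}\label{secmainlemma}

We first study the linearization of \eqref{E}. All integrals in $t$ below are over $[0,\infty)$. Put
$$k_{0}(s,t):=e^{-(s-t)^{2}/2},\qquad k_{1}(s,t):=e^{-(s^{2}+st+t^{2})/2},\qquad w(s):=\int(k_{0}+\tfrac12k_{1})\,dt.$$
For continuous functions $B=(B_{1},B_{2},B_{3})$, let $\xi_{j}(s):=\int_{0}^{s}B_{j}$, and define
$$\mathcal{F}_{j}(s):=\int k_{0}\xi_{j}(t)\,dt-\frac12\sum_{l\neq j}\int k_{1}\xi_{l}(t)\,dt-w(s)\xi_{j}(s).$$
Replace the kernel in \eqref{E} by $e^{-|\Gamma_{j}(s)-\Gamma_{l}(t)|^{2}/(2\epsilon^{2})}$. The derivative of the left side at $b=0$, in the direction $B$, is then
$$\int k_{0}\,(B_{j}(t)-B_{j}(s))\,dt+\sum_{l\neq j}\int k_{1}\Big[\tfrac14(B_{l}(t)-B_{j}(s))-\tfrac38(t\xi_{j}(s)-s\xi_{l}(t))\Big]dt.$$
This expression equals $\mathcal{F}_{j}'(s)$. To check it, integrate by parts using $\xi_{l}(0)=0$ and the identities
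\begin{equation}\label{wprime}
\partial_{s}k_{1}=\tfrac12\partial_{t}k_{1}-\tfrac34sk_{1}=2\partial_{t}k_{1}+\tfrac32tk_{1},\qquad w'(s)=\tfrac34\int tk_{1}\,dt.
\end{equation}
Write $\osc(B,s):=\max\{|B(t)-B(s)|\colon t\geq0,\ |t-s|\leq1\}$.

\begin{lemma}\label{liouville}
Suppose $\osc(B_{j},s)\leq C(1+s)^{-1/2}$ for all $j$. Then $\mathcal{F}_{j}(s)\to0$ as $s\to\infty$. If also $\mathcal{F}_{j}'=0$ for all $j$, then $B_{1}=B_{2}=B_{3}$ is constant.
\end{lemma}
\begin{proof}
For large $s$ we have $\xi_{j}(t)-\xi_{j}(s)=B_{j}(s)(t-s)+O(s^{-1/2}(1+|t-s|)^{3})$. This gives the first claim. So assume that $\mathcal{F}_{j}=0$ for all $j$.

The difference $y:=\xi_{j+1}-\xi_{j}$ satisfies $\int k(s,t)(y(t)-y(s))\,dt=0$, with the symmetric positive kernel $k=k_{0}+k_{1}/2$. Integrating over $s<\sigma$ gives
\begin{equation}\label{flux}
\iint_{s<\sigma<t}k\,(y(t)-y(s))=0.
\end{equation}
The left side is $\sqrt{\pi/2}\,y'(\sigma)+O(\sigma^{-1/2})$, so $y'(\sigma)=O(\sigma^{-1/2})$. Now multiply the equation by $y(s)-y(\sigma)$ and integrate over $s<\sigma$. We get
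\begin{equation}\label{energy}
\frac12\iint_{[0,\sigma]^{2}}k\,(y(t)-y(s))^{2}=\iint_{s<\sigma<t}k\,(y(s)-y(\sigma))(y(t)-y(s))=O(1/\sigma).
\end{equation}
So $y$ is constant, and it vanishes because $y(0)=0$.

Hence all the $\xi_{j}$ equal one function $\xi$, and $\int(k_{0}-k_{1})\xi\,dt=w\xi$. By \eqref{wprime}, or by rotation invariance, $\xi(s)=s$ solves this equation. So $y(s):=\xi(s)/s$ satisfies the previous equation with the positive kernel $k=st(k_{0}-k_{1})$. Now $y'=O(\sigma^{-1/2})$ and $\osc(y',\sigma)=O(\sigma^{-3/2})$ near $\sigma$. Then \eqref{flux} gives $y'(\sigma)=O(\sigma^{-3/2})$, and \eqref{energy} holds again. So $y$ is constant.
\end{proof}

We compare $f$ with a second partition $\tilde{f}$, in one of two cases. Objects attached to $\tilde{f}$ carry a tilde.
\begin{itemize}
\item[(I)] $\tilde{f}$ is the tripod with vertex $v$, rotated about $v$. Here we put $\theta:=2$.
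\item[(II)] $\tilde{f}$ is another maximizer with the same $\rho$, the same measures and the same limit, rotated about $0$. Here we put $\theta:=1/2$.
\end{itemize}
Let $\beta_{j}:=b_{j}-\tilde{b}_{j}$, and choose the rotation, of angle $o(1)$, so that $\beta_{1}(0)=0$. Fix a large $R_{1}$, let $S:=4R_{1}/\epsilon$, and define
$$\omega(s):=\frac{(1+s)^{\theta}\,\big(\epsilon+(1-s/S)_{+}\big)^{4}}{(1+\epsilon s)^{3}},\qquad\eta:=\max_{j}\max\Big(|\beta_{j}(0)|,\ \max_{s\geq0}\omega(s)\osc(\beta_{j},s)\Big).$$
Since $\omega(s)\leq C\omega(t)(1+|s-t|)^{9}$, we have
\begin{equation}\label{temper}
|\beta_{j}(t)-\beta_{j}(\sigma)|\leq C\frac{\eta}{\omega(\sigma)}(1+|t-\sigma|)^{10}.
\end{equation}
The next lemma shows that in Case (II), $\eta$ also controls the vertices and the distant parts of the curves.

\begin{lemma}\label{tail}
In Case (II), if $R_{1}$ is large enough, then
$$|v-\tilde{v}|\leq C\epsilon^{-1/2}\eta,\qquad|\beta_{j}(s)|\leq C\epsilon^{-5/2}\eta\,(1+\epsilon s)^{2}.$$
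\end{lemma}
\begin{proof}
In this proof, $C$ is independent of $R_{1}$, while $C_{1}$ may depend on it. Let $M=o(1)$ be the least number such that each $x\in A_{i}$ is within $M(1+|x|)$ of $\tilde{A}_{i}$, and vice versa. Put $R_{0}:=100(1+|v_{0}|)$ and
$$D:=|\lambda-\tilde{\lambda}|/\epsilon+\max_{j}\max_{s\leq3R_{0}/\epsilon}|\Gamma_{j}(s)-\tilde{\Gamma}_{j}(s)|.$$

\step{Step 1. Proof that $M\leq CD$.}
We may assume that $M>0$ and that $D$ is small. Put $h:=C_{2}D+\epsilon M$, where $C_{2}$ is a large constant. Let $p:=f_{j}-f_{j-1}$ and
$$p^{\phi}(x):=\tilde{p}(e^{-\ii\phi}x+h\nu_{j}).$$
Let $W$ be the set of points with $R_{0}\leq|x|\leq R$ whose angle with $\tau_{j}$ is at most $10$ degrees. The interfaces of $p$ and $p^{\phi}$ cross $W$ almost radially. Let $\phi\geq0$ be minimal with $p^{\phi}\leq p$ on $W$. Then $\phi\leq C(M+h)$. If $\phi>0$, the two interfaces touch at some $x\in W$.

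Suppose $|x|\geq2R_{0}$. The point $\tilde{x}:=e^{-\ii\phi}x+h\nu_{j}$ lies on $\tilde{\Gamma}_{j}$. So \eqref{grad} gives
$$Tp^{\phi}(x)=T\tilde{p}\big(\tilde{x}+(\rho^{-1}-1)h\nu_{j}\big)\geq\tilde{\lambda}_{j-1}-\tilde{\lambda}_{j}+c\epsilon h.$$
We have $p^{\phi}\leq p$ on $B(\rho x,|x|/10)\cap B_{R}$. Also, $|\{p\neq p^{\phi}\}\cap B_{r}|\leq C(M+h)(1+r)^{2}$ for every $r$. Since $|\rho x|\leq\rho R$, it follows that
$$\lambda_{j-1}-\lambda_{j}=Tp(x)\geq Tp^{\phi}(x)-C\epsilon^{3}(M+h)-2\,\mathbb{P}\big(\epsilon|Z|>(1-\rho)R\big).$$
With $\epsilon$ fixed, the last term tends to $0$ as $R\to\infty$. For large $R$, the two displays contradict the choice of $h$.

So any touching occurs at $|x|\leq2R_{0}$, and $\phi\leq C(D+h)$. Let $R\to\infty$, and exchange the roles of $f$ and $\tilde{f}$. We obtain $M\leq C(D+\epsilon M)$, as required.

\step{Step 2. The vertices.}
For $s\leq S/2$, the definition of $\eta$ gives
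\begin{equation}\label{core}
|\beta_{j}(s)|\leq C_{1}\epsilon^{-1/2}\eta,\qquad|\Gamma_{j}(s)-\tilde{\Gamma}_{j}(s)-(v-\tilde{v})|\leq C_{1}\epsilon^{-1/2}\eta.
\end{equation}
Let $\sigma:=1/\epsilon$, and evaluate $\lambda_{j-1}-\lambda_{j}=Tp(x)$ at $x=\Gamma_{j}(\sigma)$. Use coordinates with origin $x$, first axis along the tangent, and unit length $\epsilon$. In these coordinates, the curve and the center of the Gaussian are
\begin{equation}\label{frame}
u\mapsto\int_{0}^{u}e^{\ii(b_{j}(\sigma+t)-b_{j}(\sigma))}dt\qquad\text{and}\qquad-\frac{1-\rho}{\epsilon}e^{-\ii\vartheta_{j}(\sigma)}x.
\end{equation}
Do the same for $\tilde{f}$ and subtract. By \eqref{temper} and \eqref{core},
$$|\lambda-\tilde{\lambda}|\leq C\epsilon|v-\tilde{v}|+C_{1}\epsilon^{1/2}\eta+C\epsilon^{3}M,$$
where the last term accounts for the points outside $B(x,1/2)$. With Step 1, this gives
$$M\leq C|v-\tilde{v}|+C_{1}\epsilon^{-1/2}\eta.$$

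Translating the limiting tripod by $e$ changes its $j$th measure at the rate $\ell_{j+1}\langle e,\nu_{j+1}\rangle-\ell_{j}\langle e,\nu_{j}\rangle$, where $\ell_{j}>0$ is the Gaussian length of the $j$th ray. This linear map of $e$ is injective, because $\sum\nu_{j}=0$. Since $m(f)=m(\tilde{f})$, estimate \eqref{core} yields
$$c|v-\tilde{v}|\leq C_{1}\epsilon^{-1/2}\eta+Ce^{-R_{1}^{2}/4}M.$$
For large $R_{1}$, we conclude that $|v-\tilde{v}|+M\leq C_{1}\epsilon^{-1/2}\eta$.

\step{Step 3. The tangents.}
We have $|\nabla U-\nabla\tilde{U}|\leq C\epsilon^{-2}M(1+|x|)$ and $|\nabla^{2}U|\leq C\epsilon^{-2}$. By \eqref{grad}, at points of $\Gamma_{j}$ and $\tilde{\Gamma}_{j}$ with the same $\tau_{j}$-coordinate, the tangents differ by at most $C\epsilon^{-1}M(1+|x|)$. So the arc lengths up to these points differ by at most $C\epsilon^{-1}M(1+|x|)^{2}+C|v-\tilde{v}|$. The curvatures are at most $C/\epsilon$. The bound on $\beta_{j}$ follows.
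\end{proof}

\begin{lemma}[\textbf{Main Lemma}]\label{mainlemma}
In Case (I), $\eta=O(\epsilon)$. In Case (II), $\eta=0$ for all small $\epsilon$.
\end{lemma}
\begin{proof}
Suppose instead that $\eta/\epsilon\to\infty$ in Case (I), or that $\eta>0$ in Case (II). Let the maximum defining $\eta$ be attained on the curve $j$ at the parameter $\sigma$. We take $\sigma=0$ if $\eta=|\beta_{j}(0)|$. There are three possible locations for $\sigma$.

\step{Step 1. Far from the vertex.}
For $s\geq S-\epsilon^{-1/8}$, we have $\omega(s)\leq C\epsilon^{7/2-\theta}(1+\epsilon s)^{\theta-3}$. In Case (I), this gives $\omega(s)\osc(\beta_{j},s)\leq C\epsilon^{3/2}$. In Case (II), Lemma \ref{tail} gives $\omega(s)\osc(\beta_{j},s)\leq C\epsilon^{1/2}\eta$. Both bounds are $o(\eta)$, so $\sigma<S-\epsilon^{-1/8}$.

\step{Step 2. Intermediate distances.}
Suppose $\sigma\to\infty$, and put $\eta':=\eta/\omega(\sigma)$. Divide \eqref{E} and \eqref{F} by $\mu(\Gamma_{j}(\sigma))^{2}$. Do the same for $\tilde{f}$, and subtract. We use \eqref{E} only for bounded $s-\sigma$.

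The kernels with $l\neq j$ are $O(e^{-(s^{2}+t^{2})/4})$. By \eqref{temper} and Lemma \ref{tail}, the corresponding integrands for $f$ and $\tilde{f}$ differ by at most $C\eta(1+\sigma+s+t)^{C}e^{-(s^{2}+t^{2})/4}$. In Case (I), $\tilde{f}$ does not solve the equations exactly. Its two terms with $l\neq j$ cancel when $\mu$ is constant, so its error obeys the same bound with $\epsilon$ in place of $\eta$. All these contributions are $o(\eta')$.

Let $k$ and $\tilde{k}$ be the normalized kernels with $l=j$. They are $O(e^{-(s-t)^{2}/4})$. They tend to $k_{0}$ for bounded $s-\sigma$ and $t-\sigma$. The difference of the integrands is
$$k\,\big[\sin(b_{j}(t)-b_{j}(s))-\sin(\tilde{b}_{j}(t)-\tilde{b}_{j}(s))\big]+(k-\tilde{k})\sin(\tilde{b}_{j}(t)-\tilde{b}_{j}(s)).$$
The second term vanishes in Case (I). In Case (II), we have $\omega(\sigma)\int_{0}^{\sigma}ds/\omega\leq C/\epsilon$ and $\omega\leq C\epsilon^{-1/2}$. Together with Lemma \ref{tail}, this gives
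$$\epsilon\big(|\Gamma_{j}(\sigma)-\tilde{\Gamma}_{j}(\sigma)|+|\beta_{j}(\sigma)|\big)\leq C\eta'.$$
This bound and \eqref{temper} control the change in the ratios of the weights $\mu$ in \eqref{G}. The distance $|\Gamma_{j}(s)-\Gamma_{j}(t)|$ depends only on $b_{j}-b_{j}(\sigma)$, so its change is controlled by \eqref{temper} alone. Hence
$$|k-\tilde{k}|\leq C\eta'(1+|s-\sigma|+|t-\sigma|)^{C}e^{-(s-t)^{2}/4}.$$
Since $\|\tilde{b}_{j}\|_{\infty}=o(1)$, the second term contributes $o(\eta')$.

So $B^{\epsilon}(u):=(\beta_{j}(\sigma+u)-\beta_{j}(\sigma))/\eta'$ satisfies $B^{\epsilon}=\varphi*B^{\epsilon}+o(1)$ locally uniformly. By \eqref{temper}, it subconverges locally uniformly to a function $B$. We have $B=\varphi*B$, and the oscillation of $B$ at $0$ equals $1$. Since $\omega(\sigma+u)/\omega(\sigma)\to1$, we also have $|B(u)|\leq1+|u|$.

The Fourier transform of $B$ is supported at $0$, so $B$ is affine. The limit of \eqref{F} reads $\iint_{t<0<s}\varphi(s-t)(B(t)-B(s))=0$. So $B$ is constant, a contradiction.

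\step{Step 3. Near the vertex.}
Suppose $\sigma$ stays bounded. Divide \eqref{E} by $\mu(v)^{2}$, and subtract the corresponding equation for $\tilde{f}$. The normalized weights tend to $1$. They differ for $f$ and $\tilde{f}$ by $o(\eta)$ times a polynomial in $s$ and $t$, because $\epsilon|v-\tilde{v}|=o(\eta)$. In Case (I), the error made by $\tilde{f}$ is $O(\epsilon)=o(\eta)$.

Both $b$ and $\tilde{b}$ tend to $0$ uniformly. So $B^{\epsilon}:=\beta/\eta$ satisfies $\mathcal{F}_{l}'=o(1)$ locally uniformly, for every $l$. This equation expresses $wB_{l}^{\epsilon}$ as an equicontinuous function plus $o(1)$. Hence $B^{\epsilon}$ subconverges locally uniformly to some $B\neq0$. The limit satisfies $\mathcal{F}_{l}'=0$, $\osc(B_{l},s)\leq(1+s)^{-\theta}$ and $B_{1}(0)=0$. This contradicts Lemma \ref{liouville}.
\end{proof}

\section{Proof of the Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
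Every sequence of maximizers with $\rho\to1$ has a subsequence to which the previous sections apply. So their conclusions hold for all maximizers, once $\rho$ is close to $1$.

\step{Step 1. Removing the penalty.}
By Case (I) of Lemma \ref{mainlemma},
\begin{equation}\label{straight}
\osc(b_{j},s)\leq C\epsilon(1+s)^{-2}\qquad\text{for }s\leq S/2.
\end{equation}
In the coordinates \eqref{frame}, the curve is therefore straight up to an error $O(\epsilon^{3})(1+|u|)^{C}$. The center of the Gaussian is within $\epsilon(|v|+1)$ of the origin. So $|\lambda_{j-1}-\lambda_{j}|\leq\epsilon(|v_{0}|+2)$ for each $j$, and $|\lambda|<\Lambda\epsilon/2$.

By Lemma \ref{first}, $m(f)=a$. The maximizers of \eqref{pen} are thus exactly the maximizers of $J$ with measures $a$. Part (ii) now follows from Lemmas \ref{cone} and \ref{curves}.

\step{Step 2. Uniqueness.}
Given two planar maximizers, normalize both by Lemma \ref{conv}. Case (II) of Lemma \ref{mainlemma} gives $b=\tilde{b}$ after a rotation, and Lemma \ref{tail} gives $v=\tilde{v}$. So the two partitions coincide. By Lemma \ref{first}, every maximizer in $\R^{n}$ is a planar maximizer times $\R^{n-2}$. This proves (i).

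\step{Step 3. The angles.}
Repeat Step 3 of Lemma \ref{mainlemma} in Case (I), dividing by $\epsilon$ instead of $\eta$. Then $\beta/\epsilon$ subconverges to some $B$, and the error made by the tripod now survives in the limit. To compute it, note that $\nabla\log\mu=-x/(1+\rho)$. After division by $\mu(v)^{2}$, the left side of \eqref{E} for the tripod is
$$\frac{\epsilon}{4}\sum_{l\neq j}\sin\Big(\frac{2\pi(l-j)}{3}\Big)\langle v_{0},\tau_{l}\rangle\int tk_{1}\,dt+o(\epsilon)=\frac{\epsilon}{2}\langle v_{0},\nu_{j}\rangle w'(s)+o(\epsilon),$$
by \eqref{wprime}. So $\mathcal{F}_{j}'=-\frac12\langle v_{0},\nu_{j}\rangle w'$. Since $\mathcal{F}_{j}$ vanishes at infinity,
$$\mathcal{F}_{j}=\tfrac12\langle v_{0},\nu_{j}\rangle(\sqrt{2\pi}-w).$$
Put $y:=\xi_{j+1}-\xi_{j}$. Then $\mathcal{F}_{j+1}-\mathcal{F}_{j}=\int(k_{0}+\frac12k_{1})(y(t)-y(s))\,dt$. By \eqref{straight}, $y'$ has a limit at infinity. Integrating over $s$ as in \eqref{flux}, we get
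$$\sqrt{\pi/2}\;y'(\infty)=\frac12\langle v_{0},\nu_{j+1}-\nu_{j}\rangle\int_{0}^{\infty}(\sqrt{2\pi}-w)\,ds.$$
The last integral equals $1-\frac12\iint k_{1}=1-\pi/(3\sqrt{3})$. Also $\nu_{j+1}-\nu_{j}=-\sqrt{3}\,u_{j}$. Therefore
$$B_{j+1}(\infty)-B_{j}(\infty)=-\frac{\sqrt{3}-\pi/3}{\sqrt{2\pi}}\langle v_{0},u_{j}\rangle.$$
By \eqref{straight}, $\beta_{j}(s)=\epsilon(B_{j}(\infty)+o(1))$ whenever $s\to\infty$ and $s\leq S/2$. Since $R_{1}$ can be taken arbitrarily large, this proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Exchanging the labels $j-1$ and $j$ gives another maximizer. By uniqueness, an orthogonal map of the plane exchanges $A_{j-1}$ and $A_{j}$. It reverses the cyclic order of the cells, so it is a reflection. It maps $\Gamma_{j}$ isometrically onto itself, so it fixes $\Gamma_{j}$ pointwise. Thus $\Gamma_{j}$ lies on a line through $0$. If all three measures are equal, the three mirrors contain both $v$ and $0$. So $v=0$, and the three angles are equal.
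\end{proof}

\section{Open Problems}

Question \ref{q1} remains open for $\rho$ bounded away from $1$. For such $\rho$, the Gaussian weight is not nearly constant at the scale of the noise, and the symmetrization of Theorem \ref{rigid} is unavailable. We do not know whether the optimizer is unique, or has connected cells, for every $\rho$. We also do not know whether $\rho_{1}$ can be chosen independently of $a$.

For $k\geq4$ sets, the first obstacle is the analogue of Theorem \ref{rigid}. A line perpendicular to one interface may then carry several colors between its two ends. These cannot all be rearranged into concentric intervals while remaining a partition.

\begin{question}
For $k\geq4$, is the regular simplicial conical partition of $\R^{k-1}$ a minimizer of the heat content $\mathcal{E}_{1}$?
\end{question}

\end{document}
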